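# A short proof of the classification of ℤ/2ℤ-quadratic unitary fusion categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Edie-Michell–Izumi–Penneys classification of $\mathbb Z/2$-quadratic unitary fusion categories. One quadratic inequality for the twists of the Drinfeld centre bounds the multiplicities. For the largest fusion ring it is an equality, which supplies the Frobenius–Schur data. Uniqueness then follows from two identities between trivalent vertices and the unitarity of a Fourier transform. All computations are done by hand.

## 1. Introduction

A unitary fusion category is *$\mathbb Z/2$-quadratic* if it has an invertible object $\alpha$ of order two and the simple objects other than $1,\alpha$ form one orbit under $\alpha\otimes-$. As in [EIP], this includes the pointed categories of rank four. We write $\rho$ for an object of that orbit and put $d=\dim\rho$. Monoidal equivalence and unitary monoidal equivalence give the same classification [Re].

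**Theorem** ([EIP, Theorem A]). *Up to equivalence, the $\mathbb Z/2$-quadratic unitary fusion categories are the following.*

*Rank three:*

1. *the two Tambara–Yamagami categories of $\mathbb Z/2$;*
2. *the three categories with the fusion rules of $\mathrm{Rep}(S_3)$;*
3. *the two complex conjugate categories with the fusion rules of $\mathrm{Ad}(E_6)$.*

*Rank four:*

4. *$\mathrm{Hilb}(G,\omega)$, with $G=\mathbb Z/4$ or $(\mathbb Z/2)^2$ and $\omega\in H^3(G,U(1))/\mathrm{Aut}(G)$;*
5. *the two categories $\mathrm{Fib}\boxtimes\mathrm{Hilb}(\mathbb Z/2,\omega)$;*
6. *the even part $\mathrm{Ad}(SU(2)_6)$ of the $A_7$ Temperley–Lieb–Jones category;*
7. *the even parts of the two complex conjugate subfactors $\mathcal S'$, which are inequivalent;*
8. *the principal even part of the $2D2$ subfactor.*

The arXiv version of [EIP] writes $SU(2)_7$ in item 6; the graph $A_7$ belongs to level $6$.

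### Previous work

The only earlier proof that I know is the 76-page proof in [EIP]. It bounds the multiplicities by estimates for sums of roots of unity. These estimates are due to Larson [La] when $\rho$ is not self-dual, and to Johnson, Ng, Penneys, Roat, Titsworth and Tucker [EIP, Appendix] when it is. It then uses a jellyfish evaluation algorithm, representations of the tube algebra, and tetrahedral symmetries of $128$ unknown $6j$-symbols. In multiplicity two it analyses four systems of equations, three of which have no solution.

Recently Dong, Palcoux and Plessis [DPP] determined all fusion rings of pivotal categories of rank four, using a dimension bound and a census of $8977$ rings. Their theorem does not classify the categories with a given ring.

### What is new

The theorem is known; the contribution is the proof.

* A single inequality, (2) below, replaces both rank-four multiplicity bounds. With its equality case, it also replaces the tube algebra analysis. The three inconsistent systems never arise.
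* The remaining categories are determined in one framework, from the two identities of Lemma 4. For $2D2$ this takes two vectors in $\mathbb C^4$ and the traces of two $2\times2$ matrices.

Several ideas are borrowed. Summing a nonnegative trigonometric polynomial over the central twists is the method of [O2, Theorem 2.21] in degree one and of [DPP, Lemma 3.1] in general. The inductions of $1$ and $\alpha$ are analysed in [La, EIP]. Section 3 adapts Izumi's Cuntz algebra method and Frobenius maps [I1, I2], using the algebra of Doplicher and Roberts [DR]. Its two identities are forms of tetrahedral symmetry. As in [EIP], we diagonalise the action of $\alpha$ on vertices.

### What is quoted

Besides the general facts stated in §2 and §3.1, we quote the following earlier results. All are also quoted in [EIP].

* Pointed categories with group $G$ are classified by $H^3(G,U(1))/\mathrm{Aut}(G)$ [EGNO].
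* A rank-two fusion category with $\rho^2=1+N\rho$ has $N\le1$ [O1].
* The unitary categories of rank three with $\rho^2=1+\alpha+m\rho$ and $m=0,1,2$ are those of items 1, 2, 3, by [TY], [I2, Theorem 5.1] and [HH, I1] respectively.
* The categories in items 6, 7, 8 exist, with the fusion rules (R1), (S1), (R2) of Proposition 2 respectively. For $\mathcal S'$ see [LMP], and for $2D2$ see [MP, I3].

The alternative descriptions of these examples recorded in [EIP], such as those by de-equivariantization [I2, I3, MP], are likewise earlier results. We use no result proved in [EIP], [La] or [DPP], and no uniqueness theorem for the subfactors $\mathcal S'$ or $2D2$.

## 2. The fusion rules

Let $\mathcal C$ be a unitary fusion category of global dimension $D$, and let $I:\mathcal C\to Z(\mathcal C)$ be induction. A simple object $V$ of the centre has positive dimension and a twist $\theta_V$ of modulus one. Put $[V:x]=\dim\mathrm{Hom}_{\mathcal C}(x,V)$. We use three standard facts.

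* **(Z1)** The multiplicity of $V$ in $I(x)$ is $[V:x]$. In $\mathcal C$ we have $I(x)\cong\bigoplus_y yx\bar y$, summed over simple $y$ [EGNO, §9.2].
* **(Z2)** For simple $x$ and $k\geq1$, $\sum_V[V:x]\dim(V)\,\theta_V^k=D\,\nu_k(x)$ [NS, Theorem 4.1]. Here $\nu_k(x)$ is the trace of the rotation of $\mathrm{Hom}(1,x^k)$, an operator whose $k$th power is the identity. In particular $\nu_1(x)=\delta_{x,1}$, and $\nu_2(x)$ is $\pm1$ if $x$ is self-dual and $0$ otherwise.
* **(Z3)** If the fusion ring is commutative, then $I(1)$ is multiplicity free. It has one summand for each character $\chi$ of the ring, of dimension $D/\sum_y|\chi(y)|^2$ [O2, Theorem 2.13].

Let $\mu_x$ be the measure on the unit circle to which each $V$ contributes mass $[V:x]\dim(V)/D$ at $\theta_V$. Its total mass is $\dim x$, and its $k$th moment is $\nu_k(x)$, extended additively in $x$. In particular $\mu_1$ is concentrated at $1$, so every summand of $I(1)$ has twist $1$. If $x$ does not contain $1$, then for real $t$
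$$
\int(t+\operatorname{Re}\theta)^2\,d\mu_x(\theta)=\left(t^2+\tfrac12\right)\dim x+\tfrac12\nu_2(x).\tag{1}
$$

**Proposition 1.** *In rank three, $\rho^2=1+\alpha+m\rho$ with $m\le2$.*

*Proof.* The form of the rule follows from $\alpha\rho=\rho=\bar\rho$. Suppose $m\ge2$. Then $d$ is irrational and $D=4+md$.

The characters other than the dimension are $(\alpha,\rho)\mapsto(1,-2/d)$ and $(-1,0)$. By (Z3) they give summands of $I(1)$ of dimensions $1+md/2$ and $2+md/2$. Each therefore contains $m/2$ copies of $\rho$. So $m$ is even, and $\mu_\rho$ has mass at least $\frac m2(1-1/D)$ at $1$.

Now (1) with $t=1$ gives $4m(1-1/D)\le3d+1$. Since $D>m^2$ and $d<m+2/m$, we get $m<1+10/m$. Hence $m=2$. ∎

**Proposition 2.** *Let $\mathcal C$ be $\mathbb Z/2$-quadratic of rank four and not pointed. Then $\rho\alpha\cong\alpha\rho$. After replacing $\rho$ by $\alpha\rho$ if necessary, one of the following holds:*
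$$
\begin{array}{ll}
\text{(Fib)}\quad\rho^2=1+\rho,&\qquad\text{(S1)}\quad\rho^2=\alpha+\rho+\alpha\rho,\\
\text{(R1)}\quad\rho^2=1+\rho+\alpha\rho,&\qquad\text{(R2)}\quad\rho^2=1+2\rho+2\alpha\rho.
\end{array}
$$
*In case (R2), $\nu_2(\alpha)=-1$, $\nu_2(\rho)=\nu_2(\alpha\rho)=1$, and the rotations of $\mathrm{Hom}(1,\rho^3)$ and $\mathrm{Hom}(1,(\alpha\rho)^3)$ are the identity.*

*Proof.* Left multiplication by $\alpha$ fixes no simple object. By duality neither does right multiplication, so $\rho\alpha=\alpha\rho$ and
$$\rho\bar\rho=1+m\rho+n\,\alpha\rho .$$
If $\bar\rho=\alpha\rho$, then $m=n$ by duality. Put $N=m+n\ge1$. Then $d^2=1+Nd$, the number $d$ is irrational, and $D=4+2Nd$. Also put
$$\delta=d+1/d=\sqrt{N^2+4},\qquad\sigma=\rho\oplus\alpha\rho,\qquad\lambda=\nu_2(\alpha).$$
By (Z1), in $\mathcal C$ we have $I(1)=4+2m\rho+2n\alpha\rho$ and $I(\alpha)=\alpha I(1)$.

*The summands of $I(1)$.* The characters with $\alpha\mapsto1$ send $\rho$ to $d$ and $-1/d$. They give summands of dimensions $1$ and $d^2$. The characters with $\alpha\mapsto-1$ send $\rho$ to the roots of $\xi^2=1+(m-n)\xi$ if $\bar\rho=\rho$, and to $\xi=\pm i$ otherwise. They give a pair of summands whose dimensions have sum $D/2$ and ratio $|\xi|^2$.

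*The summands of $I(\alpha)$.* The probability measure $\mu_\alpha$ has first moment $0$ and second moment $\lambda=\pm1$. It therefore has mass $\frac12$ at each of $\pm\sqrt\lambda$. So $I(\alpha)$ is not isotypic. Since $\dim\mathrm{End}\,I(\alpha)=4$, it is a sum of four distinct simple objects.

*The inequality.* Every summand $V$ of $I(1)$ or $I(\alpha)$ has dimension $1+zd$, where $z=[V:\sigma]$. As $D/2=2+Nd$ and $d$ is irrational, each twist $\pm\sqrt\lambda$ belongs to exactly two summands of $I(\alpha)$.

We thus have three pairs, with twists $1,\sqrt\lambda,-\sqrt\lambda$, each satisfying $z_1+z_2=N$. Each pair contributes to $\mu_\sigma$ the mass
$$\frac{N+(z_1^2+z_2^2)d}{D}\ge\frac{N+N^2d/2}{4+2Nd}=\frac N4 .$$
The summand of dimension $d^2$ contributes $Nd^2/D=Nd/(2\delta)$ at $1$. With $\eta=(1+\lambda)/2\in\{0,1\}$, formula (1) gives
$$
\left(\frac{Nd}{2\delta}+\frac N4\right)(t+1)^2+\frac N2(t^2+\eta)\ \le\ (2t^2+1)d+\frac{\nu_2(\sigma)}2 .\tag{2}
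$$
Take $t=1$, and use $2d=N+\delta$ and $N^2=\delta^2-4$. This yields
$$
(2+\eta)N\le\delta+8/\delta+\nu_2(\sigma).\tag{3}
$$
The right side is less than $N+10/N+2$, so $N\le4$. If $N=4$, then $\delta+8/\delta<7$, and (3) forces $\lambda=-1$ and $\nu_2(\sigma)=2$. In particular $\rho$ is then self-dual.

*Unequal multiplicities.* Suppose $m\ne n$. Then $\rho$ is self-dual. Being a ratio of dimensions, $\xi^2$ lies in $\mathbb Q(d)$, and hence so does $\sqrt{(m-n)^2+4}$. This excludes $\{m,n\}=\{1,2\}$ and $\{1,3\}$, because $\sqrt5\notin\mathbb Q(\sqrt{13})$ and $\sqrt2\notin\mathbb Q(\sqrt5)$. So $mn=0$, and we may assume $n=0$. The rank-two theorem then gives (Fib). If instead $m=n$, only (S1), (R1) and (R2) remain.

*The equality case.* In case (R2) we have $d=2+\sqrt5$ and $\delta=2\sqrt5$. For $t=\cos(\pi/5)=(1+\sqrt5)/4$, both sides of (2) equal $(23+9\sqrt5)/4$. So the mass of $\mu_\sigma$ not counted in (2) lies where $t+\operatorname{Re}\theta=0$, namely at $e^{\pm4\pi i/5}$.

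Thus $\mu_\sigma$ has mass $1$ at each of $\pm i$, and the rest is carried by fifth roots of unity. The function $\operatorname{Re}(\theta^3-\theta^2)$ equals $1$ at $\pm i$ and vanishes at fifth roots of unity. Hence
$$\operatorname{Re}\bigl(\nu_3(\rho)+\nu_3(\alpha\rho)\bigr)=\nu_2(\sigma)+2=4.$$
Each of these indicators is the trace of a finite-order operator on a two-dimensional space. Both operators are therefore the identity. ∎

## 3. The algebra of intertwiners

From now on $\mathcal C$ is as in Proposition 2. Write $\bar\rho\cong\alpha^\varepsilon\rho$, so that $\varepsilon=1$ in case (S1) and $\varepsilon=0$ otherwise.

### 3.1. Notation

Take $\mathcal C$ strict and choose a unitary $u:\rho\alpha\to\alpha\rho$. Applying $u$ to adjacent letters brings any word in $\alpha,\rho$ to the form $\alpha^a\rho^b$. Two occurrences of $\rho\alpha$ never overlap, so the resulting unitary does not depend on the order of the steps. Transporting the tensor product along these unitaries gives a strict category with objects $\alpha^a\rho^b$, in which $\alpha\rho=\rho\alpha$. It contains all the simple objects, so it determines $\mathcal C$.

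Identify each morphism $f$ with all the morphisms $f\otimes1_x$. Under composition, the morphisms then span a $*$-algebra $\mathcal O$. It is graded by $\mathbb Z^2$, the degree being the exponents of the target minus those of the source. Left tensoring defines commuting $*$-endomorphisms $\alpha,\rho$ of $\mathcal O$. Write $(x,y)$ for $\mathrm{Hom}(x,y)\subset\mathcal O$. The interchange law reads
$$
f\otimes g=f\,x(g)=y(g)\,f\qquad\text{for }f\in(x,y).\tag{4}
$$

Choose a unitary $U\in(1,\alpha^2)$ and an isometry $S\in(\alpha^\varepsilon,\rho^2)$. Then
$$\alpha^2=\operatorname{Ad}U,\qquad\alpha(U)=\lambda U,\qquad\rho(U)=cU,$$
where $\lambda=\nu_2(\alpha)$ and $|c|=1$. Since $(x\alpha,y\alpha)=(x,y)$ and $\alpha$ is an automorphism of $\mathcal O$, we may allow negative powers of $\alpha$.

For $a\in\mathbb Z$, let $H_a=(\alpha^a\rho,\rho^2)$. This is a Hilbert space with inner product $X^*Y$. We have $H_{a-2}=H_aU$, and $H_a^*H_b=0$ when $a-b$ is odd. Let $\mathcal B$ be the union of orthonormal bases of $H_0$ and $H_1$. Then $S$ and the elements of $\mathcal B$ are isometries with orthogonal ranges, and
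$$
1=SS^*+\sum_{X\in\mathcal B}XX^*=e+p+q .\tag{5}
$$
Here $e=SS^*$, and $p,q$ are the sums over the bases of $H_0,H_1$ respectively.

We use two standard facts about unitary duality; see [LR, NS].

**Frobenius reciprocity.** Bending a leg with a standard solution of the conjugate equations preserves the norm given by the categorical trace. Up to a phase, $\sqrt d\,SU^\varepsilon$ is such a solution for $\rho$. Consequently:

* the scalar $\psi=d\,S^*\rho(S)$ has modulus one;
* the maps $X\mapsto jX:=\sqrt d\,X^*\rho(S)$ and $X\mapsto\sqrt d\,\rho(X)^*S$ are antiunitaries $H_a\to H_{\varepsilon-a}$;
* the *Fourier transform* $F(f)=d\,S^*\rho(f)\rho^2(S)$ is unitary on $(\rho^2,\rho^2)$ for the trace inner product.

**Indicators.** If $x$ is simple and $R\in(1,x^2)$ is an isometry, then $\nu_2(x)=\dim(x)R^*x(R)$. If this equals $1$, the rotation of $(1,x^3)$ is $f\mapsto\dim(x)R^*x(f)R$. By (4), it sends $x(X)R$ to $XR$ for $X\in(x,x^2)$.

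### 3.2. Two identities

**Lemma 3.** *We can choose $u$ so that $\alpha(S)=S$ and $d\,S^*\rho(S)=1$.*

*Proof.* Multiplying $u$ by a phase $z$ multiplies the action of $\alpha$ on $(\alpha^a\rho^b,\alpha^{a'}\rho^{b'})$ by $z^{b-b'}$. It multiplies $\psi$ by $z^{-\varepsilon}$. Write $\alpha(S)=\varphi S$. For $X\in H_a$, (4) gives
$$j^2X=d\,\rho(S^*)X\rho(S)=d\,\rho(S^*)\rho^2(\alpha^{-a}S)X=\psi\varphi^{-a}X .$$

If $\varepsilon=1$, arrange $\psi=1$. Then $j^2=1$ on $H_0$, hence on $H_1=jH_0$, so $\varphi=1$.

If $\varepsilon=0$, arrange $\varphi=1$. Here $\psi=\nu_2(\rho)$, which is $1$ in case (R2) by Proposition 2. In the other two cases $j$ is an antiunitary of the line $H_0$, so $\psi=j^2=1$. ∎

Fix this normalisation. Applying (4) with $g=U$ gives
$$
US=SU,\qquad c^2=\lambda^\varepsilon,\qquad\alpha^2=\operatorname{Ad}U=\lambda^a\bar c\ \text{ on }H_a.\tag{6}
$$

The map $Y\mapsto YS$ from $H_a$ to $(\alpha^{a+\varepsilon},\rho^3)$ has left inverse $f\mapsto d\,\rho^2(S^*)f$. The two spaces have equal dimension, so it is bijective. We may therefore define a linear map $r:H_a\to H_a$ by
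$$\rho(X)S=r(X)S .$$
The inverse formula gives $rX=\sqrt d\,\rho(jX)^*S$. So $r$ is unitary and $rjX=\sqrt d\,\rho(X)^*S$. Moreover,
$$(rj)^2X=d\,\rho(S^*)\rho^2(X)S=d\,\rho(S^*)S\,\alpha^\varepsilon X=\alpha^\varepsilon X .$$
Thus $j$ and $r$ commute with $\alpha$, and
$$
j^2=1,\qquad jrj=r^{-1}\alpha^\varepsilon,\qquad j(XU)=U^*jX,\qquad r(XU)=c\,r(X)U.\tag{7}
$$

Define the bilinear expression
$$h(X,Y)=(jX)^*\rho(Y).$$
For $X\in H_a$, $Y\in H_b$, $Z\in H_k$ we have $h(X,Y)Z\in H_{a+b+k-\varepsilon}$. The coefficients of these vectors are $6j$-symbols. For $X,Y\in H_a$, the definitions give
$$
F(XY^*)=(rjX)^*\rho(jY)=h(r^{-1}\alpha^\varepsilon X,\,jY).\tag{8}
$$

**Lemma 4.** *For $X\in H_a$, $Y\in H_b$ and $Z\in H_k$,*
$$
h(X,Y)^*=h(jX,\,\alpha^{-a}rjY),\tag{9}
$$
$$
r\bigl(h(X,Y)Z\bigr)=h(rZ,\,\alpha^{k-\varepsilon}rX)\;\alpha^krY.\tag{10}
$$

*Proof.* By (4),
$$h(X,Y)^*=\sqrt d\,\rho(Y^*)X^*\rho(S)=\sqrt d\,X^*\rho^2(\alpha^{-a}Y^*)\rho(S)=X^*\rho(\alpha^{-a}rjY).$$
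This is (9). Next,
$$\rho\bigl(h(X,Y)Z\bigr)S=\rho(jX)^*\rho^2(Y)\,r(Z)S=\rho(jX)^*\,r(Z)\,\rho(\alpha^kY)S=\rho(jX)^*\,r(Z)\,r(\alpha^kY)S .$$
By (9), $\rho(jX)^*r(Z)=h(jrZ,jX)^*=h(rZ,\alpha^{k-\varepsilon}rX)$. Cancelling $S$ gives (10). ∎

We also have $F(1)=de$ and $F(e)=1/d$. Suppose that $m=n$ and that $F$ preserves the span of $e,p,q$. The latter is automatic when $m=1$. Since $p-q$ is orthogonal to $1$ and $e$, we get $F(p-q)=\tau(p-q)$ with $|\tau|=1$. Hence
$$
\begin{gathered}
F(p)=me+Ap+Bq,\qquad F(q)=me+Bp+Aq,\\
A=\frac{\tau-1/d}2,\qquad B=-\frac{\tau+1/d}2.
\end{gathered}\tag{11}
$$

### 3.3. Reconstruction

**Lemma 5.** *The category $\mathcal C$ is determined by its fusion rules, by $\lambda$ and $c$, and by the coefficients of*
$$\alpha X,\qquad jX,\qquad rX,\qquad h(X,Y)Z\qquad(X,Y,Z\in\mathcal B)$$
*in the basis $\{XU^k:X\in\mathcal B,\ k\in\mathbb Z\}$ of $\bigoplus_aH_a$.*

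*Proof.* Inserting (5) gives
$$
\rho(S)=\frac Sd+\frac1{\sqrt d}\sum_{X\in\mathcal B}X\,jX,
$$
$$
\rho(Y)=\frac{S(rjY)^*}{\sqrt d}+r(Y)SS^*+\sum_{X,Z\in\mathcal B}X\bigl(h(jX,Y)Z\bigr)Z^* .
$$
So the data express $\alpha$ and $\rho$ of each generator in $\{U,S\}\cup\mathcal B$ as a $*$-polynomial in the generators.

Repeatedly decompose $\rho^2$ by (5) and $\alpha^2$ by $U$. For each object $x$ and each $s\in\{1,\alpha,\rho,\alpha\rho\}$, this gives an orthonormal basis of $(s,x)$ consisting of monomials. The list of monomials depends only on the fusion rules. The products $KL^*$ of basis vectors $K\in(s,y)$ and $L\in(s,x)$ are matrix units spanning $(x,y)$. This determines composition and adjoints.

By (4), each matrix coefficient of a tensor product of matrix units is a scalar given by a known $*$-polynomial. To evaluate it, multiply on the left by $(S^*)^\ell$ and on the right by $S^\ell$, which does not change a scalar. For large $\ell$, (6) and the orthogonality of the isometries reduce each monomial to a known multiple of some $U^kS^i$ or $U^k(S^*)^i$. Among these only $1$ has degree zero, so the scalar is the coefficient of $1$. Thus the tensor product is determined too. ∎

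## 4. The non-self-dual case

**Proposition 6.** *There are at most two unitary categories with the rules (S1). No such category is equivalent to its complex conjugate.*

*Proof.* Here $\varepsilon=1$ and $1/d=\sqrt2-1=\tan(\pi/8)$. Choose a unit vector $v\in H_0$ and put $w=jv\in H_1$. Write $\alpha v=\zeta v$ and $rv=\omega v$. By (6), (7) and (8),
$$
c=\zeta^{-2},\qquad\lambda=c^2,\qquad\alpha w=\bar\zeta w,\qquad rw=\omega\bar\zeta w,
$$
$$
h(v,w)=\omega\bar\zeta F(p),\qquad h(w,v)=\omega F(q).
$$
Apply (10) to $(w,v,v)$ and (9) to $(v,w)$. With (11), they give
$$B=\omega^2\bar\zeta A,\qquad\bar A=\omega^3\bar\zeta B .$$
Since $|A|=|B|$, (11) forces $\tau=\pm i$. Therefore
$$B=\bar A,\qquad B/A=e^{\pm3\pi i/4},\qquad\omega^3=\zeta .$$

Write $h(v,v)v=\gamma\,wU\in H_{-1}$. Expanding by (5),
$$\rho(v)v=\omega B\,vv+\gamma\,wwU .$$
This is an isometry, so $|\gamma|^2=1-|B|^2>0$. Rescale $U$ so that $\gamma>0$.

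Now (10) for $(v,v,v)$ gives $c\,\omega\bar\zeta=\omega^3\bar\zeta=1$, that is, $\omega=\zeta^3$. Hence $\zeta^8=1$ and $\zeta^5=B/A=e^{\pm3\pi i/4}$. It follows that
$$\zeta\in\{e^{\pi i/4},e^{-\pi i/4}\}.$$

The value of $\zeta$ determines $c$, $\lambda$, $\omega$ and $B/A$. Since $A+B=-1/d$, it determines $A$, $B$ and $\gamma$. It therefore determines $h(v,w)$, $h(w,v)$ and $h(v,v)v$. Identity (10) expresses $h(v,v)w$ through $h(w,v)v$, and (9) expresses $h(w,w)$ through $h(v,v)^*$. By Lemma 5, $\zeta$ determines $\mathcal C$.

Finally, $\zeta$ is an invariant of $\mathcal C$. For an arbitrary $u$ it equals $\bar\psi\cdot\alpha|_{H_0}$, which does not depend on $u$ or $S$. If we replace $\rho$ by $\alpha\rho$, then $S$ becomes $SU$ and $H_0$ becomes $\mathbb C\,wU$. So $\psi$ becomes $\lambda c$ and $\alpha|_{H_0}$ becomes $\lambda\bar\zeta$. The new value is $\bar c\bar\zeta=\zeta$. Complex conjugation, on the other hand, changes $\zeta$ to $\bar\zeta\neq\zeta$. ∎

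## 5. The self-dual cases

Now $\varepsilon=0$. Using the isometry $SU\in(1,(\alpha\rho)^2)$, we find $\nu_2(\alpha\rho)=\lambda c$. Also, $r=1$ on $H_0$ exactly when the rotation of $(1,\rho^3)$ is trivial. In case (R2), Proposition 2 therefore gives $c=\lambda=-1$ and $r=1$ on $H_0$.

In cases (Fib) and (R1), the line $H_0$ is spanned by a unit vector $v=jv$. Since $\alpha$ commutes with $j$, we have $\alpha v=\pm v$. Replacing $u$ by $-u$ preserves Lemma 3, so we may assume $\alpha v=v$. Then $c=1$ by (6).

In these two cases write $rv=\omega v$. We have $\omega^3=1$, since $r$ is the inverse of the rotation. The vector $h(v,v)v=\omega F(p)v$ is nonzero: $F(p)v=-v/d$ in case (Fib), and $F(p)v=Av\ne0$ in case (R1). So (10) gives $\omega=\omega^3=1$.

**Proposition 7.** *A unitary category with the rules (Fib) is determined by $\lambda$.*

*Proof.* We have $\mathcal B=\{v\}$, $c=1$, $\alpha v=jv=rv=v$ and $h(v,v)v=-v/d$. Apply Lemma 5. ∎

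### 5.1. Formulas common to (R1) and (R2)

The rules (R1) are symmetric in $\rho$ and $\alpha\rho$. So in both remaining cases $\nu_2(\alpha\rho)=1$ and the rotation of $(1,(\alpha\rho)^3)$ is trivial.

The first statement gives $\lambda=c$, so $\alpha^2=1$ on $H_{\pm1}$. The second says that $\alpha\rho(X)SU=XSU$ for $X\in(\alpha\rho,(\alpha\rho)^2)=H_{-1}$. That is, $r=\alpha^{-1}$ on $H_{-1}$. By (6) and (7), it follows that $r=\alpha^a$ on every $H_a$. Formulas (8) and (10) become
$$
F(XY^*)=h(\alpha^{-a}X,\,jY)\qquad(X,Y\in H_a),\tag{12}
$$
$$
h(X,Y)Z=h(\alpha^{-a-b}Z,\,\alpha^{-b}X)\,\alpha^{-a}Y\qquad(X\in H_a,\ Y\in H_b).\tag{13}
$$

Among three elements of $\mathcal B$, two lie in the same $H_a$. By (13) we may move these into the two arguments of $h$. Then (12) applies, after using $h(X,YU)=c\,h(X,Y)U$ if necessary. So, by Lemma 5, **it suffices to determine $\alpha$, $j$ and $F$ in suitable bases.**

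For $v\in H_0$ and $w\in H_1$, expand $\rho(v)w$ and $\rho(w)v$ by (5). The $S$-terms vanish by parity. Using $X^*\rho(Y)=h(jX,Y)$, (12) and (13), we get
$$
\begin{aligned}
\rho(v)w&=\sum_{v'}v'\,F\bigl((jv')(jv)^*\bigr)\,w+\sum_{w'}w'\,F(ww'^*)\,\alpha v,\\
\rho(w)v&=\sum_{v'}v'\,F\bigl(\alpha^{-1}(vv'^*)\bigr)\,w+\sum_{w'}w'\,F\bigl((\alpha jw')(jw)^*\bigr)\,v.
\end{aligned}\tag{14}
$$
Here $v'$ and $w'$ run over the bases of $H_0$ and $H_1$. If $v,w$ are unit vectors, these two elements of $(\alpha\rho,\rho^3)$ are orthonormal, because $w^*v=0$.

**Proposition 8.** *There is at most one unitary category with the rules (R1).*

*Proof.* We know that $\lambda=c=1$ and $\alpha v=jv=v$. Choose a unit vector $w\in H_1$, and rescale $U$ so that $jw=wU$. Write $\alpha w=\chi w$ with $\chi=\pm1$. By (11) and (14),
$$\rho(v)w=B(vw+wv),\qquad\rho(w)v=B(vw+\chi\,wv).$$
Orthonormality gives $\chi=-1$ and $|B|^2=\frac12$. The latter says $|\tau+1/d|=\sqrt2=1+1/d$, so $\tau=1$. This determines $\alpha$, $j$ and $F$. ∎

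### 5.2. Multiplicity two

**Proposition 9.** *There is at most one unitary category with the rules (R2).*

*Proof.* Here $\lambda=c=-1$ and $1/d=\sqrt5-2$. The letters $s,t$ denote signs.

**Step 1: bases.** On $H_0$ we have $\alpha^2=-1$, and $\alpha$ commutes with the antiunitary $j$. On $H_1$ we have $\alpha^2=1$, and $\alpha$ anticommutes with the antiunitary involution $X\mapsto(jX)U^*$. In each space the antiunitary exchanges the two eigenspaces of $\alpha$. So there are orthonormal bases $v_\pm$ of $H_0$ and $w_\pm$ of $H_1$ with
$$\alpha v_s=is\,v_s,\qquad jv_s=v_{-s},\qquad\alpha w_t=t\,w_t,\qquad jw_t=w_{-t}U .$$
It remains to find $F$.

Direct substitution, using (4), gives $F^{-1}(f)=d\,\rho^2(S^*)\rho(f)S=F(f^*)^*$. For $X,Y\in H_a$ with $a\in\{0,1\}$, identities (9) and (12) then give
$$F^{-1}(YX^*)=F(XY^*)^*=h(\alpha^{-a}jX,Y)=F\bigl((jX)(jY)^*\bigr).$$
So $F^2$ exchanges the two projections $p_s=v_sv_s^*$, and exchanges the two projections $q_t=w_tw_t^*$. It fixes $v_sv_{-s}^*$ and $w_tw_{-t}^*$.

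Put $P=p_+-p_-$ and $Q=q_+-q_-$. Since $F$ commutes with $\alpha$ and $F^2$, it preserves their joint eigenspaces
$$\langle e,p,q\rangle,\qquad\langle P,Q\rangle,\qquad E=\langle v_+v_-^*,\ v_-v_+^*,\ w_+w_-^*,\ w_-w_+^*\rangle .$$
On the first, $F$ is given by (11) with $\tau=\pm1$. On $E$, it is a self-adjoint unitary commuting with $*$.

**Step 2: the block $\langle P,Q\rangle$.** By (13),
$$h(v_+,v_-)v_+=h(v_+,v_+)v_-=h(v_-,v_+)v_+ .$$
By (12), the outer terms add up to $F(p)v_+=Av_+$. Hence
$$
F(p_+)v_+=F(v_+v_-^*)v_-=F(p_-)v_+=\tfrac A2\,v_+ .\tag{15}
$$
Thus $F(P)v_+=0$, so $F(P)=\kappa Q$ with $|\kappa|=1$. Since $F(P)^*=F^{-1}(P)=-F(P)$, we get $\kappa=\pm i$ and $F(Q)=\kappa P$. With $\beta_\pm=(B\pm\kappa)/2$, it follows that
$$F(p_s)w_t=\beta_{st}\,w_t,\qquad F(q_t)v_s=\beta_{st}\,v_s,\qquad F(q_s)w_t=\tfrac A2\,w_t .$$
Similarly, (12), (13) and $\rho(U)=\alpha(U)=-U$ give
$$
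\begin{aligned}
F(w_+w_-^*)w_-&=h(w_+,w_+U)w_-=-h(w_-,w_+)w_+U\\
&=h(w_-,w_+U)w_+=-F(q_-)w_+=-\tfrac A2\,w_+ .
\end{aligned}\tag{16}
$$

**Step 3: the values of $\tau$ and $\kappa$.** Define $\gamma_t$ by $F(v_+v_-^*)w_t=\gamma_tw_{-t}$. On $E$, the operator $F$ is symmetric for the bilinear form $\operatorname{tr}(fg)$. So we also have $F(w_tw_{-t}^*)v_+=\gamma_tv_-$.

In the orthonormal system $(v_+w_t,\ v_-w_{-t},\ w_tv_+,\ w_{-t}v_-)$, formulas (14) read
$$
\rho(v_+)w_t=(\beta_{-t},\ \gamma_t,\ i\beta_t,\ i\gamma_t),\qquad
\rho(w_t)v_+=(\beta_t,\ -\gamma_t,\ t\beta_{-t},\ -t\gamma_t).
$$
These are unit vectors, so $4|\gamma_t|^2=1-B^2$ for both signs $t$. They are orthogonal, and $\bar\beta_+=\beta_-$. Taking $t=+$, we obtain
$$0=\beta_-^2+i\beta_+^2-(1+i)|\gamma_+|^2=\tfrac{1+i}2\,\bigl(B^2-1+i\kappa B\bigr).$$
So $1-B^2=i\kappa B=\pm B$. If $\tau=-1$, then $B=(3-\sqrt5)/2$, which does not satisfy this equation. Therefore
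$$\tau=1,\qquad B=\frac{1-\sqrt5}2,\qquad A=1+B,\qquad\kappa=i .$$

**Step 4: the block $E$.** For phases $y,z$, the change $v_s\mapsto z^sv_s$, $w_t\mapsto y^tw_t$ preserves all the normalisations above. It multiplies $\gamma_t$ by $z^2y^{2t}$. So we may assume $\gamma_+=\gamma_-=\frac12\sqrt{1-B^2}$.

Take the following orthogonal basis of $E$, whose elements are self-adjoint and of equal norm:
$$v_+v_-^*+v_-v_+^*,\qquad i(v_+v_-^*-v_-v_+^*),\qquad w_+w_-^*+w_-w_+^*,\qquad i(w_+w_-^*-w_-w_+^*).$$
In this basis
$$F|_E=\begin{pmatrix}M&\Gamma\\ \Gamma&M'\end{pmatrix},\qquad\Gamma=\operatorname{diag}\bigl(\sqrt{1-B^2},\,0\bigr).$$
From $F^2=1$ on $E$ we get $M^2=M'^2=\operatorname{diag}(B^2,1)$. A matrix commutes with its square, and $B^2\neq1$. So $M$ and $M'$ both have the form $\operatorname{diag}(\pm B,\pm1)$.

By (15) and (16), and because $F|_E$ commutes with $*$, we have $\operatorname{tr}M=A=1+B$ and $\operatorname{tr}M'=-A$. The four numbers $\pm B\pm1$ are distinct, so
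$$M=-M'=\operatorname{diag}(B,1).$$
This determines $F$, and hence $\mathcal C$. ∎

## 6. Proof of the Theorem

In rank three, Proposition 1 and the quoted results for $m\le2$ give items 1–3. The pointed categories of rank four give item 4. Every other category falls under Proposition 2.

* **(Fib).** The two categories in item 5 have these rules, with $\lambda=1$ and $\lambda=-1$. By Proposition 7 there are no others.
* **(R1).** The category in item 6 has these rules. By Proposition 8 it is the only one.
* **(S1).** The two categories in item 7 have these rules and are complex conjugate. By Proposition 6 they are inequivalent, and there are no others.
* **(R2).** The category in item 8 has these rules. By Proposition 9 it is the only one. ∎
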